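# Multiplier Ideals, Wronskians, and the First Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an ideal of finite colength on a smooth complex variety, we show that all the jumping coefficients are bounded above, term by term, by those of a single weighted homogeneous model with the same log canonical threshold. This gives the optimal bound for the ratio of the $k$-th jumping coefficient to the first, for every $k$. It also gives sharp lower bounds for the part of the spectrum of an isolated hypersurface singularity lying in $(0,1]$. Finally, under two explicit conditions on the weights, a singularity with the spectrum of a weighted homogeneous polynomial is semi-weighted-homogeneous with the same weights.

## Introduction

Let $x$ be a point of a smooth complex variety $X$ of dimension $n\ge 2$, with local ring $(R,\mathfrak m)$, and let $\mathfrak a$ be an $\mathfrak m$-primary ideal. We list its jumping coefficients as $\alpha_1\le\alpha_2\le\cdots$, with multiplicities given by
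$$\#\{k:\alpha_k\le c\}=\dim R/\mathcal J(\mathfrak a^c).$$
Thus $\alpha_1$ is the log canonical threshold. By N. Budur and M. Saito [5], and the extension to ideals in [4], these numbers are the jumps of the $V$-filtration on $R$. We ask how much the first of them says about the others, and how much the first few say about the singularity.

For $w\in\mathbb R_{>0}^n$ put $|w|=\sum_iw_i$. Let $\beta_1(w)\le\beta_2(w)\le\cdots$ be the numbers $\langle a,w\rangle$, $a\in\mathbb Z_{>0}^n$, counted with multiplicities. If $w_i=1/d_i$ with $d_i\in\mathbb Z_{>0}$, they are the jumping coefficients of $(x_1^{d_1},\dots,x_n^{d_n})$, see [13].

**0.1. Theorem.** *There is $w\in\mathbb R_{>0}^n$ with $|w|=\alpha_1$ such that $\alpha_k\le\beta_k(w)$ for all $k$. Consequently, for each $k$,*
$$\sup_{\mathfrak a}\ \alpha_k/\alpha_1=\sup_{w}\ \beta_k(w)/|w|.$$

The proof applies the monomial degeneration of T. de Fernex, L. Ein and M. Mustață [7], [14] to the valuation ideals of a divisor computing $\alpha_1$. Degenerating $\mathfrak a$ itself would give lower bounds for the $\alpha_k$ instead. Write $\mathbf 1=(1,\dots,1)$. Symmetrizing the weights, we get

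**0.2. Corollary.** *For all $k\ge1$ and all integers $d>n$,*
$$\alpha_1+\dots+\alpha_k\le\frac{\alpha_1}{n}\bigl(\beta_1(\mathbf 1)+\dots+\beta_k(\mathbf 1)\bigr),\tag{0.2.1}$$
$$\#\{k:\alpha_k<d\alpha_1/n\}\ge\binom{d-1}{n}.\tag{0.2.2}$$
*Both are equalities for the powers of $\mathfrak m$.*

In particular $\alpha_2+\dots+\alpha_{n+1}\le(n+1)\alpha_1$, and hence $\alpha_2\le(1+1/n)\alpha_1$. The gap estimate of [11] gives $\alpha_2\le2\alpha_1$. These inequalities are analogous to those of Payne–Pólya–Weinberger [15] and Ashbaugh–Benguria [1] for Dirichlet eigenvalues.

The weights in (0.1) depend on choices. For partial sums they can be replaced by canonical ones. A divisor $E$ computing $\alpha_1$ determines a vector $b$ with $|b|=\alpha_1$, given by the elementary divisors of the logarithmic Jacobian matrix along $E$, see (3.1).

**0.3. Theorem.** *We have $\alpha_1+\dots+\alpha_k\le\beta_1(b)+\dots+\beta_k(b)$ for all $k$.*

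Now let $f\in\mathfrak m^2$ have an isolated singularity with Milnor number $\mu$, and let $\alpha_1\le\dots\le\alpha_\mu$ denote the exponents in its spectrum [18], normalized to lie in $(0,n)$. The singularity is not rational exactly when $\alpha_1\le1$. Put $s_+=\max(s,0)$. Using [3] and [16], we get

**0.4. Theorem.** *If $\alpha_1\le1$, there is $w$ with $|w|=\alpha_1$ such that*
$$\#\{k:\alpha_k\le c\}\ge\#\{k:\beta_k(w)\le c\}\quad\text{for all } c\le1.$$
*The inequality (0.2.1) holds whenever $\alpha_k\le1$. If $\alpha_1\le n/d$ for an integer $d>n$, then*
$$\#\{k:\alpha_k<1\}\ge\binom{d-1}{n},\qquad \sum_k(1-\alpha_k)_+\ge\frac1d\binom{d}{n+1},$$
*with equality in both for an ordinary point of multiplicity $d$.*

Our last theorem recovers coordinates from the first exponents. We call rational weights $0<w_1\le\dots\le w_n$ *admissible* if
$$w_n\le w_1+w_2\quad\text{and}\quad |w|+w_n\le1.$$

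**0.5. Theorem.** *Let $w$ be admissible. Assume that the exponents of $f$ smaller than $|w|+w_n$ coincide, with multiplicities, with the $\beta_k(w)$ smaller than $|w|+w_n$. Then there are local coordinates in which $f$ has weighted order $1$ for the weights $w$. Moreover $\mu\ge\prod_i(1/w_i-1)$, with equality if and only if $f$ is semi-weighted-homogeneous in these coordinates.*

The condition $w_n\le w_1+w_2$ is sharp in this theorem, see (4.5).

**0.6. Corollary.** *Let $g$ be a weighted homogeneous polynomial of degree $1$ for admissible weights $w$, with an isolated singularity. If $f$ has the same spectrum as $g$, then $f$ is semi-weighted-homogeneous with weights $w$, and is connected to $g$ by $\mu$-constant deformations.*

These results fall short of the main problems in the subject, and their proofs use standard tools. They give no information on rational singularities or on exponents greater than $1$. In particular, we have not proved the natural sharp inequality $\mu\ge(n/\alpha_1-1)^n$. For lower bounds on $\alpha_1$ in this direction see [6], [10], and for the corresponding theorems on ideals see [7], [9].

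Section 1 reduces the statements to valuations. Section 2 compares a valuation with a monomial one, and proves (0.1) and (0.2). Section 3 introduces the Wronskian and proves (0.3). Section 4 treats the spectrum.

## 1. Multiplier Ideals

**1.1.** Let $\pi:Y\to X$ be a proper birational morphism with $Y$ smooth. Let $E_1,\dots,E_r$ be prime divisors contained in $\pi^{-1}(x)$, and $N_1,\dots,N_r$ positive integers. Put
$$v_i=\operatorname{ord}_{E_i}/N_i,\qquad A(v_i)=\bigl(1+\operatorname{ord}_{E_i}K_{Y/X}\bigr)/N_i,$$
and define
$$\xi(g)=\min_i\,\bigl(A(v_i)+v_i(g)\bigr)\quad\text{for } g\in R.\tag{1.1.1}$$
The sets $\{\xi>c\}$ are ideals of finite colength. We define $\xi_1\le\xi_2\le\cdots$ by
$$\#\{k:\xi_k\le c\}=\dim R/\{\xi>c\}.$$
Then $\xi_1=\min_iA(v_i)$.

If $\pi$ is a log resolution of $\mathfrak a$ with $\mathfrak a\mathcal O_Y=\mathcal O_Y(-\sum_iN_iE_i)$, then $\{\xi>c\}=\mathcal J(\mathfrak a^c)$ by the definition of multiplier ideals. So $\xi_k=\alpha_k$ in this case. We prove (0.1–3) for every function of the form (1.1.1), since this also covers hypersurfaces.

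**1.2.** Let $v$ be one of the $v_i$ with $A(v)=\xi_1$. Define $0=\lambda_1\le\lambda_2\le\cdots$ by
$$\#\{k:\lambda_k\le s\}=\dim R/\{v>s\}.$$
Since $\{\xi>\xi_1+s\}\subset\{v>s\}$, we have
$$\xi_k\le\xi_1+\lambda_k\quad\text{for all } k.\tag{1.2.1}$$

**1.3. Lemma.** *If $\xi(g)=\xi_1+s$, then $\xi(g^j)\le\xi_1+js$ for $j\ge1$.*

*Proof.* Choose $i$ with $A(v_i)+v_i(g)=\xi_1+s$. Since $A(v_i)\ge\xi_1$, we have $v_i(g)\le s$. Hence $A(v_i)+jv_i(g)\le\xi_1+js$. ∎

## 2. Monomial Models

**2.1.** Choose étale coordinates $x_1,\dots,x_n$ at $x$, and a monomial order on $\mathbb C[x_1,\dots,x_n]$ refining the degree. For $u\in\mathbb N^n$ put
$$\lambda(u)=\max\{v(g): g\text{ is a polynomial with leading monomial }x^u\}.$$
These polynomials lie in a finite dimensional space, on which $v$ takes finitely many values. So the maximum exists and is rational. We have
$$\lambda(u+u')\ge\lambda(u)+\lambda(u'),\qquad\lambda(e_i)\ge v(x_i)>0,\tag{2.1.1}$$
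where the $e_i$ are the unit vectors.

The ideal $\{v>s\}$ contains a power of $\mathfrak m$, so it has the same colength as its intersection with the polynomial ring. Counting the monomials outside the initial ideal, we get
$$\dim R/\{v>s\}=\#\{u\in\mathbb N^n:\lambda(u)\le s\}.\tag{2.1.2}$$

**2.2. Lemma.** *We have $\lambda(m\mathbf 1)\le mA(v)$ for all $m\ge1$.*

*Proof.* Let $g$ have leading term $(x_1\cdots x_n)^m$. Choose $\omega\in\mathbb Z_{>0}^n$ for which this is the unique term of $g$ of largest weight. Then
$$g_t=t^{m|\omega|}g(t^{-\omega_1}x_1,\dots,t^{-\omega_n}x_n)$$
is polynomial in $t$, and $g_0=(x_1\cdots x_n)^m$.

The log canonical threshold at a point is lower semicontinuous in holomorphic families [8]. For $t\ne0$ the threshold of $g_t$ at the origin equals that of $g$. Hence $\operatorname{lct}_x(g)\ge1/m$. Since $\operatorname{lct}_x(g)\,v(g)\le A(v)$, the assertion follows. ∎

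**2.3. Proposition.** *There is $w\in\mathbb R_{>0}^n$ with $|w|=A(v)$ and $\lambda(u)\le\langle u,w\rangle$ for all $u\in\mathbb N^n$.*

*Proof.* Let $C\subset\mathbb R^{n+1}$ be the convex cone generated by $(0,-1)$ and the vectors $(u,\lambda(u))$.

The point $p=(\mathbf 1,A(v))$ is not interior to $C$. Otherwise $C$ would contain $(\mathbf 1,A')$ for some rational $A'>A(v)$. The generators are rational, so this point would be a nonnegative rational combination of them. Clearing denominators and using (2.1.1), we would get $\lambda(m\mathbf 1)\ge mA'$ for some $m$, contrary to (2.2).

So there is a nonzero linear form $(u,s)\mapsto\langle u,w\rangle-ts$ which is nonnegative on $C$ and nonpositive at $p$. This gives
$$t\ge0,\qquad w_i\ge t\lambda(e_i),\qquad |w|\le tA(v).$$
If $t=0$ then $w=0$, which is excluded. We may thus take $t=1$. Then $w_i>0$ and $|w|\le A(v)$, and we increase $w_1$ until equality holds. ∎

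**2.4. Proof of Theorem (0.1).** By (2.1.2) and (2.3), $\lambda_k$ is at most the $k$-th smallest of the numbers $\langle u,w\rangle$, $u\in\mathbb N^n$. That number is $\beta_k(w)-|w|$. Since $|w|=\xi_1$, (1.2.1) gives
$$\xi_k\le\beta_k(w)\quad\text{for all } k.\tag{2.4.1}$$

Conversely, every rational $w$ is proportional to some $(1/d_1,\dots,1/d_n)$. For the ideal $(x_1^{d_1},\dots,x_n^{d_n})$ we then have $\alpha_k/\alpha_1=\beta_k(w)/|w|$ by [13]. Since $\beta_k$ is continuous, the two suprema agree. ∎

**2.5. Lemma.** *For $c>0$ put*
$$S(w,c)=\sum_k(c-\beta_k(w))_+,\qquad N(w,c)=\#\{k:\beta_k(w)<c\}.$$
*If $d>n$ is an integer and $|w|\le nc/d$, then*
$$S(w,c)\ge\frac cd\binom d{n+1},\qquad N(w,c)\ge\binom{d-1}n.$$

*Proof.* The function $S(\cdot,c)$ is convex, symmetric, and nonincreasing in each variable. Averaging over permutations, we get
$$S(w,c)\ge S\bigl((c/d)\mathbf 1,c\bigr)=\frac cd\sum_{a\in\mathbb Z_{>0}^n}(d-|a|)_+=\frac cd\binom d{n+1}.$$

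Let $B=\{a\in\mathbb Z_{>0}^n:\langle a,w\rangle<c\}$. Fix $i$ and all the coordinates of $a$ other than $a_i$. The corresponding points of $B$ are given by $a_i=1,\dots,m$ for some $m\ge0$, and at these points
$$c-\langle a,w\rangle\le(m+1-a_i)w_i.$$
Summing over $a_i$ and then over the other coordinates, we obtain $S(w,c)\le\sum_{a\in B}a_iw_i$. Summing over $i$ gives
$$nS(w,c)\le\sum_{a\in B}\langle a,w\rangle=cN(w,c)-S(w,c).$$
Therefore $N(w,c)\ge\frac{n+1}d\binom d{n+1}=\binom{d-1}n$. ∎

**2.6. Proof of Corollary (0.2).** Let $B\subset\mathbb Z_{>0}^n$ consist of $k$ points with the smallest values of $|a|$. For every permutation $\sigma$ of the coordinates,
$$\sum_{j\le k}\beta_j(w)\le\sum_{a\in B}\langle\sigma a,w\rangle.$$
The average of the right-hand side over $\sigma$ is $(|w|/n)\sum_{a\in B}|a|$. With (2.4.1) this proves (0.2.1).

The inequality (0.2.2) follows from (2.4.1) and (2.5) with $c=d\xi_1/n$. For $\mathfrak a=\mathfrak m^e$ we have $\alpha_k=\beta_k(\mathbf 1)/e$, so both are equalities. ∎

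**2.7. Remarks.** (i) If $w_1\le\dots\le w_n$, then $\beta_3(w)=|w|+\min(w_2,2w_1)$. So (0.1) gives
$$\alpha_3\le\frac{2n+1}{2n-1}\,\alpha_1,$$
with equality for $(x_1^2,x_2,\dots,x_n)$. Thus $\mathfrak m$ is not extremal for every individual ratio.

(ii) Comparing lattice points with volume in (0.1), we get
$$\alpha_k\le\alpha_1\bigl(1+(n!\,k)^{1/n}/n\bigr).$$
For $k\to\infty$ this becomes the inequality $\alpha_1^n\,e(\mathfrak a)\ge n^n$ of [7].

## 3. Wronskians

**3.1.** Write $v=\operatorname{ord}_E/N$, and let $O$ be the local ring of $Y$ at the generic point of $E$. Choose étale coordinates $y_1,\dots,y_n$ near that point with $E=\{y_1=0\}$. Put
$$\delta_1=y_1\partial/\partial y_1,\qquad\delta_j=\partial/\partial y_j\quad(j\ge2).$$
These derivations commute, and
$$v(\delta_jg)\ge v(g)\quad\text{for every rational function } g.\tag{3.1.1}$$

The matrix $M=(\delta_jx_i)$ has entries in the maximal ideal of $O$, and $v(\det M)=A(v)$. There are $P,Q\in\mathrm{GL}_n(O)$ such that
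$$PM=\operatorname{diag}(\epsilon_1,\dots,\epsilon_n)\,Q.$$
We put $b_i=v(\epsilon_i)>0$. Then $|b|=A(v)$. Up to order, $b$ depends only on $v$, since it describes the cokernel of $\pi^*\Omega^1_X\to\Omega^1_Y(\log E)$ at the generic point of $E$.

The next proof computes one determinant exactly and estimates it from the other side, as in the determinant method of [2].

**3.2. Proposition.** *For any subset $B\subset\mathbb N^n$ with $k$ elements,*
$$\lambda_1+\dots+\lambda_k\le\sum_{u\in B}\langle u,b\rangle.$$

*Proof.* Define a homomorphism of $O$-algebras
$$\tau:R\otimes_{\mathbb C}O\to O[[z_1,\dots,z_n]],\qquad\tau(g\otimes1)=\sum_u\delta^u(g)\,z^u/u!.$$
Put $z'=Qz$. By (3.1.1), every coefficient of $\tau(g\otimes1)$ with respect to $z'$ has value at least $v(g)$. Set
$$h_i=\sum_lP_{il}\,(x_l\otimes1-1\otimes x_l).$$
Then $\tau(h_i)=\epsilon_iz'_i$ modulo terms of degree at least two.

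Let $W$ be the $k\times k$ matrix whose $(u,u')$ entry, for $u,u'\in B$, is the coefficient of $z'^{\,u'}$ in $\tau(h^u)$. This entry vanishes if $|u'|\le|u|$ and $u'\ne u$, and equals $\epsilon^u$ if $u'=u$. So $W$ is triangular when $B$ is ordered by degree, and
$$v(\det W)=\sum_{u\in B}\langle u,b\rangle.\tag{3.2.1}$$

On the other hand, the $h^u$ lie in $L\otimes O$ for some finite dimensional subspace $L\subset R$. Choose a basis $g_1,\dots,g_m$ of $L$ adapted to the filtration by $v$, with $v(g_1)\le\dots\le v(g_m)$. Since $L/(L\cap\{v>s\})$ injects into $R/\{v>s\}$, we have $v(g_j)\ge\lambda_j$.

Thus $W$ is the product of a $k\times m$ matrix over $O$ and an $m\times k$ matrix whose $j$-th row has values at least $\lambda_j$. The Cauchy–Binet formula gives $v(\det W)\ge\lambda_1+\dots+\lambda_k$, and we conclude by (3.2.1). ∎

**3.3. Proof of Theorem (0.3).** Apply (3.2) to $k$ points with the smallest values of $\langle u,b\rangle$. Then use (1.2.1) and $|b|=\xi_1$. ∎

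The following fact is standard. We include its proof since it is the last step in (0.5).

**3.4. Lemma.** *For any local coordinates, $\sum_iv(x_i)\le A(v)$. If equality holds, then $v$ is the weighted order for the weights $v(x_i)$.*

*Proof.* The matrix $(\delta_jx_i/x_i)$ has entries in $O$, and its determinant has value $A(v)-\sum_iv(x_i)$. This gives the inequality.

In case of equality the matrix is invertible over $O$. So each $x_i\partial/\partial x_i$ is an $O$-linear combination of the $\delta_j$, and does not decrease $v$.

Suppose a nonzero weighted homogeneous polynomial $g$ has $v(g)$ greater than its weighted degree, and take one with the fewest terms. It has at least two terms. For suitable $i$ and $c\in\mathbb N$, the polynomial $x_i\partial g/\partial x_i-cg$ is nonzero, has fewer terms, and has the same property. This is a contradiction.

So $v$ is the weighted order on polynomials. Since $v(\mathfrak m)>0$, the same holds on $R$ by truncation. ∎

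## 4. Spectrum

**4.1.** Let $f$ be as in the introduction. By finite determinacy we may assume it algebraic. Choose an embedded resolution of $D=f^{-1}(0)$ which is an isomorphism outside $x$, and for which the strict transform of $D$ is smooth. We apply (1.1) to the exceptional divisors $E_i$, with $N_i=\operatorname{ord}_{E_i}f$. In particular $v_i(f)=1$.

For $c<1$ the ideal $\{\xi>c\}$ is $\mathcal J(cD)$, and for $c=1$ it is the adjoint ideal. We use two known results:

(a) The multiplicity of $c\in(0,1)$ in the spectrum is $\dim\mathcal J((c-\varepsilon)D)/\mathcal J(cD)$, see [3] and [5], (0.4).

(b) The number of exponents $\le1$ is the geometric genus (the $\delta$-invariant if $n=2$), see [16]. This is the colength of the adjoint ideal, see [5], (3.5).

Together they say that
$$\#\{k:\alpha_k\le c\}=\#\{k:\xi_k\le c\}\quad\text{for } c\le1.\tag{4.1.1}$$

**4.2. Proof of Theorem (0.4).** If $\alpha_1\le1$, then $\alpha_1=\xi_1$ by (4.1.1). The first assertion follows from (2.4.1). The second follows from (2.6), since $\alpha_j=\xi_j$ for $j\le k$ when $\alpha_k\le1$. The last two inequalities follow from the first assertion and (2.5) with $c=1$.

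For an ordinary point of multiplicity $d$, the exponents $\le1$ are the numbers $|a|/d\le1$ with $a\in\mathbb Z_{>0}^n$. This gives the equalities. ∎

**4.3. Proof of Theorem (0.5).** We have $|w|+w_n\le1$. So the hypothesis and (4.1.1) give $\xi_1=|w|$, and they determine all the $\xi_k$ smaller than $\xi_1+w_n$.

For $0<s\le w_n$ put $F^s=\{\xi\ge\xi_1+s\}\subset\mathfrak m$. Then
$$\dim\mathfrak m/F^s=\#\{u\in\mathbb N^n\setminus\{0\}:\langle u,w\rangle<s\}.$$
Since $s\le w_1+w_2$, each such $u$ is a unit vector or is $je_1$ with $j\ge2$. Hence
$$\dim\mathfrak m/F^s=\#\{i:w_i<s\}+\#\{j\ge2:jw_1<s\}.\tag{4.3.1}$$

We claim that
$$\dim\mathfrak m^2/(\mathfrak m^2\cap F^s)\ge\#\{j\ge2:jw_1<s\}.\tag{4.3.2}$$
We may assume $2w_1<s$. Then $\xi_2=\xi_1+w_1$, so there is $g\in\mathfrak m$ with $\xi(g)=\xi_1+w_1$. Consider a nontrivial linear combination of the powers $g^j$ with $j\ge2$ and $jw_1<s$. It is a unit times one of these powers, so it is not in $F^s$ by (1.3). This proves (4.3.2).

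Subtracting (4.3.2) from (4.3.1), we get
$$\dim\mathfrak m/(\mathfrak m^2+F^s)\le\#\{i:w_i<s\}.$$
In particular the image of $F^{w_i}$ in $\mathfrak m/\mathfrak m^2$ has dimension at least $n-i+1$. Choosing successively $x_n,\dots,x_1$, we obtain local coordinates with $x_i\in F^{w_i}$.

Let $v$ be as in (1.2). Then $v(x_i)\ge\xi(x_i)-\xi_1\ge w_i$, and so
$$\sum_iv(x_i)\ge|w|=A(v).$$
By (3.4), equality holds throughout and $v$ is the weighted order for $w$. Since $v(f)=1$, the first assertion follows.

The rest is the theorem of M. Furuya and M. Tomari [12]: if an isolated singularity has weighted order $1$ for weights $w$, then $\mu\ge\prod_i(1/w_i-1)$, with equality if and only if its initial form has an isolated singularity. ∎

**4.4. Proof of Corollary (0.6).** By [18], the spectrum of $g$ is
$$t^{|w|}\prod_i\frac{1-t^{1-w_i}}{1-t^{w_i}}.$$
Admissibility gives $w_n\le1/2$. So the exponents of $g$ smaller than $|w|+w_n$ are the $\beta_k(w)$ in that range, and the total number of exponents is $\prod_i(1/w_i-1)$. By (0.5), $f$ is semi-weighted-homogeneous with weights $w$.

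Weighted rescaling deforms $f$ to its initial form with constant Milnor number. This form and $g$ both lie in the set of weighted homogeneous polynomials of degree $1$ with an isolated singularity. That set is Zariski open in a vector space, hence connected, and the Milnor number is constant on it. ∎

**4.5. Remark.** In (0.5) the condition $w_n\le w_1+w_2$ cannot be replaced by $w_n\le(1+\varepsilon)(w_1+w_2)$ for any $\varepsilon>0$. Take integers $3\le m<c<2m$, and
$$f=x^{2c}+y^{2c}+x^my^m+z^c,\qquad g=x^{2c}+y^{2c}+z^m.$$
The weights of $g$ are $w=(1/2c,1/2c,1/m)$. We have $|w|+w_3\le1$, and $w_3/(w_1+w_2)=c/m$ can be arbitrarily close to $1$.

Put $P_d=\sum_{0<j<d}t^{j/d}$. The formula for nondegenerate singularities [17] gives
$$\operatorname{Sp}(f)=P_c\bigl(P_m(2P_{2c}+1+t)+t\bigr).$$
Since $P_c(2P_{2c}+1+t)=P_{2c}^2-t$, this becomes
$$\operatorname{Sp}(f)=\operatorname{Sp}(g)+t(P_c-P_m).$$
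So $f$ and $g$ have the same exponents in $(0,1]$.

If $f$ had weighted order $1$ for $w$ in some coordinates, it would vanish to order at least $2c$ on a smooth surface. The lowest term of $f$ is $z^c$, so this surface would be tangent to $z=0$. But $f$ has order $2m<2c$ on every such surface.

Here $\mu(f)=\mu(g)+c-m$, so the full spectra differ. We do not know whether (0.6) holds for arbitrary weights.
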